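\documentclass[twoside]{elsart}
\usepackage{amsmath,amsfonts,amssymb}
\renewcommand{\vec}[1]{{\mathbf{#1}}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\begin{frontmatter}
\title{Potential slope and cluster formation \\ in markets of interacting assets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two regularities have been reported for markets pictured as particle systems: a
pair potential that grows linearly with distance, and a clustering staircase
longer and richer than that of Gaussian surrogates. We prove that, in a wide class
of markets, one number governs both. If $\kappa$ is the slope of the potential,
the staircase of $N$ assets on $H\ge2$ horizons has length
$(H-1)\kappa^{-1}\log\log N$ to leading order, and its last plateaux become
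independent exponential variables of means $1/\kappa$, $1/(2\kappa),\dots$. We
obtain the full limit law, with no assumption of isotropy. It is the same for
independent assets, for correlated sectors exposed to common factors, and for the
liquid in which all pairs attract linearly. Tightly bound sectors change it by an
explicit factor, which shortens the staircase. The two regularities therefore do
not by themselves demonstrate asset--asset correlations.
\end{abstract}

\begin{keyword}
Financial markets, interacting particles, minimal spanning tree, extreme values
\\ {\it PACS:} 02.50.-r, 05.20.Jj, 05.40.-a, 89.65.Gh
\end{keyword}
\end{frontmatter}

Prices of different assets seldom move on their own. Their common motion shows up
in the spectrum of the correlation matrix \cite{LCBP99,PGRAS99} and in the trees
built from it \cite{Man99}, both of which rest on long time averages. A day by day
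description was proposed by Cuniberti and Matassini \cite{CM01}: each asset
becomes a particle whose coordinates are its returns on several horizons. In this
picture Cuniberti, Porto and Roman \cite{CPR01} found, for NYSE stocks, a pair
potential with a linear tail. They also found that the staircase giving the number
of clusters against the linking distance is longer, and has more steps, than for
Gaussian surrogates. Both findings were empirical, and both were read as marks of
correlation among assets.

The staircase ends at the longest edge of the minimal spanning tree. For unbounded
distributions, a Gumbel law for this edge was proved by Penrose \cite{Pen98} for
isotropic Gaussian points, and by Hsing and Rootz\'en \cite{HR05} for a broad
class of planar densities; the latter authors left general dimension as a possible
extension. Gupta and Iyer \cite{GI10} treated the densities
$\propto\exp(-|\vec x|^\gamma)$ in any dimension, but only for the largest nearest
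neighbor distance. Related work describes the components surrounding a densely
covered core \cite{ABW14,OA17}, the role of the tail in connectivity \cite{dK21},
and convergence rates in bounded domains \cite{PY25}. All these results assume
independent points, which is the very hypothesis in question for a market.

In this paper, we derive the upper part of the staircase for interacting
particles, in any dimension $H\ge2$ and without isotropy, and we tie it to the
pair potential. To our knowledge, the laws for dependent particles are new, as are
the anisotropic law for $H\ge3$ and the rate of convergence. We first define two
kinds of market and compute the slope of their potential. The clustering law is
then stated and proved. The comparison with Gaussian surrogates and the effect of
tightly bound sectors come last.

We consider $N$ assets at positions $\vec r_1,\dots,\vec r_N\in\mathbb R^H$, one
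coordinate for each horizon. Let $g(r)$ be the probability density of the distance
between two distinct particles chosen at random, and $u(r)=-\log g(r)$ the pair
potential. Particles are linked when their distance is at most $\delta$, and
$K(\delta)$ is the number of clusters. It drops at the edge lengths
$\delta_1\ge\dots\ge\delta_{N-1}$ of the minimal spanning tree. The indicators of
Ref.~\cite{CPR01} are $\delta_{\rm inter}=\delta_1$,
$\delta_{\rm intra}=\delta_{N-1}$, the length
$L=\delta_{\rm inter}-\delta_{\rm intra}$, and the number of jumps $n$. A generic
configuration has exactly $N-1$ jumps, so $n$ is informative only at finite
resolution. We take it to be the number of cells, in a grid of fixed width
$\Delta$, that contain a jump.

Let $e^{-V}$ be a probability density, with $V$ continuous. Outside some ball we
require $V$ to be twice continuously differentiable, with
\begin{equation}\label{V}
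\vec x\cdot\nabla V\ge c|\vec x|^\gamma,\qquad
|\vec x|\,|\nabla V|+|\vec x|^2\,|\nabla^2V|\le C|\vec x|^\gamma
\end{equation}
for some $\gamma>0$. Here $\nabla^2V$ is the Hessian, and $c,C$ always denote
positive constants independent of $N$. Neither symmetry nor convexity is assumed.
We write
\[
\ell=\log N,\qquad a=\ell^{1/\gamma-1},
\]
and $\ell^{O(1)}$ stands for a quantity between $\ell^{-C}$ and $\ell^{C}$. Since
$V$ grows like $|\vec x|^\gamma$, the region $V>v$ has probability at most
$Cv^{H/\gamma}e^{-v}$ for large $v$. We call $V$ {\em linear} if $\gamma=1$ and
$V(s\omega)/s$ has a limit $h(\omega)$, as $s\to\infty$, for every unit vector
$\omega$. In that case we set $\kappa=\min h$.

Our first model is the {\em sector market}, $\vec r_i=\vec f_i+\vec e_i$. The
$\vec f_i$ are arbitrary prescribed displacements with $|\vec f_i|\le Ca$. They
represent the day's move of the common factors, and for $\gamma=1$ they need only
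be bounded. Each $\vec e_i$ has density $e^{-V}$. The $\vec e_i$ are grouped in
independent sectors of at most $N^\theta$ members. Inside a sector the dependence
is arbitrary, except that for $i\ne j$ and all $v>0$
\begin{equation}\label{tail}
\Prob\big(V(\vec e_i)>v,\ V(\vec e_j)>v\big)\le Ce^{-(1+\eta)v},
\end{equation}
where $0<\eta<1$ and $0\le\theta<\eta/(2+\eta)$. This is a tail condition of the
Ledford--Tawn type \cite{LT96}.

Condition (\ref{tail}) allows strong correlations. As an example take
$\vec e_i=[W_i/(H+1)]^{1/2}\vec Z_i$. The variances $W_i$ are independent
$\chi^2_{H+1}$ variables, and the $\vec Z_i$, independent of them, are jointly
Gaussian and centered, with covariances $\rho_{ij}\Sigma$ and $\rho_{ii}=1$.
Integration over $W_i$ gives
\begin{equation}\label{ex}
V(\vec x)=\sqrt{(H+1)\,\vec x^{\rm t}\Sigma^{-1}\vec x}+{\rm const}.
\end{equation}
Fluctuating volatility is a known source of such exponential tails \cite{SPY04}.
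By the Cauchy--Schwarz inequality, $V(\vec e_i)+V(\vec e_j)$ is at most a constant
plus $[2(W_i+W_j)\chi^2_{2H}]^{1/2}\le\chi^2_{4H+2}/\sqrt2$. Hence (\ref{tail})
holds with any $\eta<\sqrt2-1$, {\em whatever the $\rho_{ij}$ within a sector},
and sectors of size $N^{1/6}$ are admissible.

Our second model is the {\em linear liquid}, which takes the attraction of
Refs.~\cite{CM01,CPR01} literally. Let $\|\vec x\|=(\vec x^{\rm t}A\vec x)^{1/2}$
with $A$ positive definite. Configurations, taken up to translations, have weight
$e^{-U}$, where
\begin{equation}\label{U}
U=\frac1N\sum_{i<j}\|\vec r_i-\vec r_j\| .
\end{equation}
The factor $1/N$ merely fixes the unit of length. Since $U$ is homogeneous of
degree one, it has a Gamma distribution of shape and mean $(N-1)H$. With the
liquid we associate the linear function $V=\|\vec x\|+{\rm const}$.

{\em In both markets, a linear $V$ gives the potential}
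\begin{equation}\label{u}
u(r)=\kappa r+o(r),
\end{equation}
{\em where $N\to\infty$ first and then $r\to\infty$.} Indeed, by (\ref{V}) the
functions $V(s\vec x)/s$ have uniformly bounded second derivatives on every
annulus. They therefore converge uniformly there, together with their gradients,
to the homogeneous extension of $h$. Pairs inside a sector have vanishing weight
in $g$. For any other pair, the separation $\vec z$, shifted by a bounded vector,
has density $\int e^{-V(\vec y)-V(\vec y+\vec z)}\dd\vec y$. For small
$\epsilon>0$ we have
\[
V(\vec y)+V(\vec y+\vec z)\ge(\kappa-2\epsilon)|\vec z|+\epsilon|\vec y|-C,
\]
which bounds $g$ from above. The matching lower bound follows by keeping only
$|\vec y|\le1$, and $\vec z$ in a narrow cone around a minimum of $h$.

In the liquid, condition on $N-2$ particles and put the origin at their center of
mass. By the triangle inequality, the energy of a further particle at $\vec x$
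differs from $(1-2/N)\|\vec x\|$ by at most $2U/(N-2)$. The averages
$\av{e^{\pm CU/N}}$ stay bounded away from zero and infinity. The separation of
the remaining pair thus has a density within constant factors of
$e^{-\|\vec z\|/N}\int e^{-(1-2/N)(\|\vec y\|+\|\vec y+\vec z\|)}\dd\vec y$, and
(\ref{u}) follows as before.

We now turn to the clusters, for any $\gamma>0$. Let $\cS$ be the surface
$V=\ell$, with area element $\dd A$. Put $k=|\nabla V|$ and
$\kappa_N=\min_{\cS}k$, and define
\begin{equation}\label{Lam}
\Lambda(\delta)=\int_{\cS}\frac{\dd A}{k\,M(k,\delta)},\qquad
M(k,\delta)=\int_{|\vec z|\le\delta}e^{kz_1}\dd\vec z
=\Big(\frac{2\pi\delta}{k}\Big)^{H/2}I_{H/2}(k\delta),
\end{equation}
where $I$ is the modified Bessel function. This extends a line integral of
Ref.~\cite{HR05}. The function $\Lambda$ decreases from infinity to zero, and we
define $b_N$ by $\Lambda(b_N)=1$. Our main result is the following.

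{\em For the sector market and for the linear liquid, as $N\to\infty$:}

({\em a}) {\em With probability tending to one $\delta_{\rm intra}=O(a/\ell)$, and}
\begin{equation}\label{main}
\sup_{\delta>0}\big|\Prob(\delta_{\rm inter}\le\delta)-e^{-\Lambda(\delta)}\big|\to0 .
\end{equation}
{\em For the sector market the supremum is at most $(\log N)^{-1+o(1)}$.}

({\em b}) {\em For any fixed number of indices $j$, jointly in distribution,}
\begin{equation}\label{top}
\kappa_N(\delta_j-b_N)\to-\log(E_1+\dots+E_j),
\end{equation}
{\em where the $E_i$ are independent exponential variables of mean one. With
probability tending to one, each of these mergers attaches a single particle to
the main cluster.}

({\em c}) {\em If $\delta/a\to\infty$ and $\Lambda(\delta)\to\infty$, then
$K(\delta)/\Lambda(\delta)\to1$ in probability, and all but a vanishing fraction
of the clusters are single particles.}

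The proof has four steps. The first is to estimate $\Lambda$. Throughout the proof
lengths are measured in units of $a$, which leaves $\Lambda$ unchanged. By
(\ref{V}), any region $c\ell\le V\le C\ell$ then lies in an annulus with radii of
order $\ell$, in which
\begin{equation}\label{geo}
\partial_sV\ge c,\qquad k\le C,\qquad|\nabla^2V|\le C/\ell,
\end{equation}
where $s=|\vec x|$. Thus $\cS$ is a radial graph $s=R(\omega)$, with $R$ of order
$\ell$ and $|\nabla_\omega R|\le C\ell$, and on it
\begin{equation}\label{area}
\dd A/k=R^{H-1}\dd\omega/\partial_sV .
\end{equation}
It also follows that $k$ is a Lipschitz function of $\omega$, uniformly in $N$.
The directions with $k\le\kappa_N+1/\delta$ therefore fill a solid angle of at
least $c\delta^{1-H}$. The large argument form of the Bessel function is
\begin{equation}\label{M}
1/M=\big(1+O(1/\delta)\big)\,k^H(2\pi k\delta)^{-(H-1)/2}e^{-k\delta}.
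\end{equation}
Hence, for $\delta\ge2$,
\begin{equation}\label{size}
\Lambda(\delta)=\ell^{H-1}e^{-\kappa_N\delta}\,\delta^{O(1)},\qquad
\kappa_Nb_N=(H-1)\log\ell+O(\log\log\ell).
\end{equation}
The directions with $k>\kappa_N+\delta^{-1/2}$ contribute a fraction at most
$\delta^Ce^{-\sqrt\delta}$ of $\Lambda$. Consequently, for bounded $t$ and
$\delta\to\infty$,
\begin{equation}\label{ratio}
\Lambda(\delta+t)/\Lambda(\delta)=(1+o(1))\,e^{-\kappa_Nt}.
\end{equation}

The second step removes the interactions. Let $w=(\log\ell)^2$, so that $e^w$
exceeds every power of $\ell$. We call $V\le\ell-w$ the {\em core},
$|V-\ell|<w$ the {\em layer}, and $|V-\ell|<2w$ the {\em thick layer}. Space is
tiled by cubes of diameter $1/\ell$, and $\ell^{O(1)}$ of them meet the core. We
claim that, outside an event of probability $\pi_N\to0$:

({\em i}) every cube meeting the core is occupied;

({\em ii}) no particle has $V\ge\ell+w$;

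({\em iii}) in the thick layer the particles coincide with a Poisson process
$\cP$, whose intensity $\nu$ may be random but obeys
\begin{equation}\label{nu}
\nu=\ell^{O(1)}e^{\ell-V},\qquad\nabla\log\nu=-\nabla V+O(w/\ell).
\end{equation}

Take first the sector market. By (\ref{geo}), the displacements $\vec f_i$ change
$V$ by $O(1)$ and $\nabla V$ by $O(1/\ell)$ at levels of order $\ell$. So the mean
particle density satisfies (\ref{nu}), and ({\em ii}) fails with probability at
most $\ell^Ce^{-w}$. Choose $\xi>\theta$ with $1+\theta<(1+\eta)(1-\xi)$, which
the bound on $\theta$ permits. Let $X$ be the number of members of one sector in
the outer region $V>(1-\xi)\ell$. Their configuration differs in total variation
from a Poisson process of the same mean density by at most
$C[\av{X}^2+\av{X(X-1)}]$. In fact, for both processes this quantity bounds the
probability of two or more points, and also the mass by which the one-point part
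falls short of the mean density. By (\ref{tail}), the sum over sectors is at most
$CN^{1+\theta-(1+\eta)(1-\xi)}\le N^{-c}$. This gives ({\em iii}), on the whole
outer region.

A cube that meets the core and lies in the outer region contains no Poisson point
with probability at most $\exp(-e^w\ell^{-C})$. Any other cube meeting the core
has mean occupation at least $N^\xi\ell^{-C}$. A sector hits it with a probability
at least $N^{-\theta}$ times the mean number of its members there. By independence
of the sectors, the cube is empty with probability at most
$\exp(-N^{\xi-\theta}\ell^{-C})$. This proves ({\em i}), and $\pi_N$ is smaller
than any power of $1/\ell$.

In the liquid, fix $\vec r_N=\vec0$ and let $\bar r=N^{-1}\sum_j\|\vec r_j\|$. By
symmetry $\av{\bar r}=2\av U/N\le2H$, so $\bar r\le\log\ell$ with probability
tending to one. Let $\bar r_i\le\bar r$ be the same sum without the term $i$. The
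energy of particle $i$ at $\vec x$ differs from $(1-1/N)\|\vec x\|$ by at most
$\bar r_i$. Whenever $\bar r_i\le\log\ell$, its density given all the others is
therefore
\begin{equation}\label{cond}
\ell^{O(1)}\,e^{-(1-1/N)\|\vec x\|}.
\end{equation}
Markov's inequality now gives ({\em ii}). Next, let $N_Q$ count the free particles
in a region $Q$, and let $p$ be a lower bound for the integral of (\ref{cond})
over $Q$. At most $j+1$ particles can lie in $Q$ while having at most $j$ others
in $Q$. Averaging this count, and conditioning each particle on the others, we
obtain
\begin{equation}\label{low}
\Prob(N_Q\le j,\ \bar r\le\log\ell)\le\frac{j+1}{(N-1)\,p}.
\end{equation}
For a cube meeting the core $Np\ge e^w\ell^{-C}$, and the choice $j=0$ proves
({\em i}).

To obtain ({\em iii}), take as outer region $\|\vec x\|>3\ell/4$. By (\ref{cond})
and (\ref{low}), it holds $N_{\rm o}=N^{1/4}\ell^{O(1)}$ particles with
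probability tending to one. Condition on the labels and positions of the inner
particles. They create the field
$\Phi(\vec x)=N^{-1}\sum_{\rm inner}\|\vec x-\vec r_j\|$. Since
$\big|\nabla\|\vec x-\vec r\|-\nabla\|\vec x\|\big|\le C|\vec r|/|\vec x|$, in the
outer region
\[
\Phi=(1-N_{\rm o}/N)\|\vec x\|+O(\log\ell),\qquad
\nabla\Phi=\nabla V+O(\ell^{-1}\log\ell).
\]
The outer particles have the product weight $\prod e^{-\Phi}$, multiplied by
$e^{-U_{\rm o}}\le1$, where $U_{\rm o}$ is their mutual energy. Under the product
law $\av{U_{\rm o}}\le N_{\rm o}^2\ell^C/N\to0$. Up to a vanishing error in total
variation they are thus independent. Each falls in the thick layer with a
probability $p'\le N^{-1/4}e^{2w}\ell^C$, and a binomial law with success
probability $p'$ is within $p'$ of the Poisson law of the same mean \cite{BH84}.
The resulting intensity $N_{\rm o}e^{-\Phi}/\int_{\rm outer}e^{-\Phi}$ satisfies
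(\ref{nu}), and the claim is proved. From now on we condition on $\nu$; all
estimates are uniform in it.

The third step traps $K$ between two local counts, following an idea of Penrose
\cite{Pen98} (see also \cite{HR05}). Let $\delta\to\infty$ with
$\delta\le C\log\ell$, so that $\delta\ll w$. The core is star shaped, hence
connected. By ({\em i}), all its particles belong to one main cluster, and
$\delta_{\rm intra}\le2/\ell$. Let $K_-$ count the points of $\cP$ in the layer
with no neighbor within $\delta$. Let $K_+$ count those with no such neighbor at a
larger value of $\nu$. Every cluster other than the main one lies in the layer,
and its point of largest $\nu$ is counted by $K_+$. Thus
\begin{equation}\label{sand}
K_-\le K(\delta)-1\le K_+ .
\end{equation}
For $\vec x$ in the layer, let $\vec x^*$ be the point of $\cS$ on the same ray,
and $M^*=M(k(\vec x^*),\delta)$. By (\ref{geo}) and (\ref{nu}), for
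$|\vec z|\le2\delta$,
\begin{equation}\label{local}
\nu(\vec x+\vec z)=\nu(\vec x)\,e^{-\nabla V(\vec x^*)\cdot\vec z}
\big(1+O(w^2/\ell)\big).
\end{equation}
Let $B_{\vec x}$ be the ball of radius $\delta$ around $\vec x$. The part of it
where $\nu\le\nu(\vec x)$ has mass at most $C\nu(\vec x)\delta^H$. With or without
this part, the mass of the ball is therefore
\begin{equation}\label{eps}
\nu(B_{\vec x})=\nu(\vec x)M^*\big(1+O(\varepsilon)\big),\qquad
\varepsilon=\frac{w^2}{\ell}+\frac{\delta^H}{M(\kappa_N,\delta)}\to0 .
\end{equation}
Along each ray we may use $\nu$ itself as the variable of integration. Across the
layer it falls from at least $e^w\ell^{-C}$ to at most $e^{-w}\ell^C$, while
$c\le M^*\le\ell^C$. With (\ref{area}) and (\ref{nu}), this gives for
$c\le t\le C$
\begin{equation}\label{J}
\int_{\rm layer}\nu\,e^{-t\nu M^*}\dd\vec x
=\big(1+O(\varepsilon)\big)\int_{\cS}\frac{\dd A}{k}
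\int_0^\infty e^{-t\nu M}\dd\nu
=\big(1+O(\varepsilon)\big)\frac{\Lambda}{t}.
\end{equation}
We use the Mecke formula \cite{LP17},
$\av{\sum_{\vec x\in\cP}F(\vec x,\cP)}
=\int\nu(\vec x)\av{F(\vec x,\cP\cup\{\vec x\})}\dd\vec x$, and its iterate for
pairs. Together with (\ref{eps}) and (\ref{J}), it yields
\begin{equation}\label{means}
\av{K_\pm}=\big(1+O(\varepsilon)\big)\Lambda,\qquad
\av{K_+-K_-}=O(\varepsilon\Lambda).
\end{equation}

The last step is a Poisson approximation, in the spirit of the Chen--Stein method
\cite{AGG89}. Put $q(\vec x)=\nu(\vec x)e^{-\nu(B_{\vec x})/2}$ in the layer. By
(\ref{eps}) we have $q\le C/M(\kappa_N,\delta)$, and by (\ref{J}) its integral is
$O(\Lambda)$. Hence
\begin{equation}\label{pairs}
\iint_{|\vec x-\vec y|\le5\delta}q(\vec x)\,q(\vec y)\,\dd\vec x\,\dd\vec y
=O(\varepsilon\Lambda).
\end{equation}
Since $\nu(B_{\vec x}\cup B_{\vec y})\ge[\nu(B_{\vec x})+\nu(B_{\vec y})]/2$, this
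bounds the mean number of pairs counted by $K_-$ that lie within $5\delta$ of each
other.

Let $d_{\vec x}$ be the distance from $\vec x$ to its nearest neighbor in $\cP$.
Let $\phi$ take values in $[0,\phi_0]$, with $\phi_0\le1$, vanish on $[0,\delta]$,
and be constant beyond $2\delta$. With sums and products running over the points
of $\cP$ in the layer, set
\[
G(t)=\Big\langle\prod_{\vec x}\big[1-t\phi(d_{\vec x})\big]\Big\rangle,\qquad
\lambda=\Big\langle\sum_{\vec x}\phi(d_{\vec x})\Big\rangle,\qquad0\le t\le1 .
\]
Then $-G'$ is the average of
$\sum_{\vec x}\phi(d_{\vec x})\prod_{\vec y\ne\vec x}[1-t\phi(d_{\vec y})]$.
Delete the factors with $|\vec y-\vec x|\le5\delta$ and apply the Mecke formula.
The factor $\phi(d_{\vec x})$ depends only on the points within $2\delta$ of
$\vec x$. The remaining product depends only on points farther away, so the
average factorizes. Now restore the deleted factors in the average of the product.
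The deletion and the restoration each cost at most $\phi_0$ times (\ref{pairs}).
We obtain $G'=-\lambda G+O(\phi_0\varepsilon\Lambda)$ with $G(0)=1$, and so
\begin{equation}\label{G}
G(1)=e^{-\lambda}+O(\phi_0\varepsilon\Lambda).
\end{equation}

To prove ({\em a}), let $\phi=1$ beyond $\delta$, so that $G(1)=\Prob(K_-=0)$. By
(\ref{sand}), (\ref{means}) and (\ref{G}), the difference in (\ref{main}) is
$O(\varepsilon\Lambda+\pi_N)$. In the range $1/\ell\le\Lambda\le\log\ell$,
Eqs.~(\ref{M}) and (\ref{size}) give $\varepsilon\Lambda\le\ell^{-1+o(1)}$. At the
two ends of this range $e^{-\Lambda}$ is within $1/\ell$ of one and of zero, so
monotonicity extends the bound to all $\delta$.

For ({\em b}), let $\phi$ be a step function with steps at points
$b_N+t_i/\kappa_N$. By (\ref{ratio}) and (\ref{means}), at each of them
$\av{K_-}\to e^{-t_i}$, and $K-1=K_-$ with probability tending to one. Equation
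(\ref{G}) then says that the joint generating function of these counts tends to
that of a Poisson process of density $e^{-t}$. This is (\ref{top}). Moreover, at
$\delta=b_N+t/\kappa_N$ and with probability tending to one, the detached clusters
are single particles, more than $5\delta$ apart by (\ref{pairs}), while
$\delta_1\le2\delta$. They must join the main cluster one at a time. Letting
$t\to-\infty$ covers any fixed number of mergers.

For ({\em c}), let $\phi=t/\Lambda$ beyond $\delta$. Then (\ref{G}) gives
$\av{(1-t/\Lambda)^{K_-}}\to e^{-t}$ for every $t>0$, so $K_-/\Lambda\to1$ in
probability. Equations (\ref{sand}) and (\ref{means}) complete the proof.

We return to the original units. In Ref.~\cite{CPR01} the coordinates are centered
and divided by their cross-sectional standard deviations. This does not affect the
result for a sector market with unit variances and $\vec f_i=\vec0$. The empirical
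first and second moments have variance $O(N^{\theta-1})$, so all distances change
by a factor $1+O(N^{-c})$, except with probability $O(N^{-c})$. It suffices to
evaluate the two sides of (\ref{sand}) at $\delta(1\pm CN^{-c})$. Nonzero
$\vec f_i$ add their dispersion to the variances, and to the same accuracy this
can only contract the standardized distances.

The two observations of Ref.~\cite{CPR01} can now be connected. For linear $V$ we
have $|\nabla h(\omega)|\ge\omega\cdot\nabla h(\omega)=h(\omega)$, with equality
at a minimum of $h$. Therefore $\kappa_N\to\kappa$, {\em the slope of the pair
potential}. From ({\em a}), ({\em b}) and (\ref{size}),
\begin{equation}\label{law}
\frac{\kappa L}{\log\log N}\to H-1,\qquad
\kappa(\delta_j-\delta_{j+1})\to\frac{E_j}{j}.
\end{equation}
The first limit holds in probability. The second holds jointly in distribution,
because the logarithms of the ratios of successive sums in (\ref{top}) are
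independent exponential variables of means $1/j$. The fluctuation $\kappa(L-b_N)$
has a Gumbel limit, so $L$ keeps a finite scatter even when the law of the market
does not change in time.

In the range of ({\em c}), Eq.~(\ref{ratio}) gives
$K(\delta+\Delta)/K(\delta)\to e^{-\kappa\Delta}$: the staircase decays with the
Boltzmann factor of the potential. This holds along every sequence $\delta$
between $\epsilon b_N$ and $(1-\epsilon)b_N$. The expected fraction of grid cells
without a jump in that interval thus tends to zero. Since
$n\le\delta_{\rm inter}/\Delta+1$, we find $n\Delta/L\to1$ in probability. The
number of jumps repeats the information contained in $L$.

All constants can be found for an elliptical cloud,
$V=\psi((\vec x^{\rm t}\Sigma^{-1}\vec x)^{1/2})$ with
$\rho\psi'(\rho)/\psi(\rho)\to\gamma$. Let
$\lambda_1=\dots=\lambda_p>\lambda_{p+1}\ge\dots\ge\lambda_H$ be the eigenvalues
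of $\Sigma$, and $\mu_j=\lambda_j/\lambda_1$. Parametrize $\cS$ by
$\vec x=\rho\,\Sigma^{1/2}\omega$ with $\psi(\rho)=\ell$. Then
$\kappa_N=\psi'(\rho)/\sqrt{\lambda_1}$, and
\[
\frac{\dd A}{k}=\frac{\sqrt{\det\Sigma}\,\rho^{H-1}}{\psi'(\rho)}\,\dd\omega,
\qquad
k^2=\kappa_N^2\Big[1+\sum_{j>p}(\mu_j^{-1}-1)\,\omega_j^2\Big].
\]
We insert (\ref{M}) and perform the Gaussian integrals over
$\omega_{p+1},\dots,\omega_H$. For $y=\kappa_N\delta\to\infty$ this gives
$\Lambda\sim B(\gamma\ell)^{H-1}y^{-\beta}e^{-y}$, where
\[
\beta=H-\frac{p+1}{2},\qquad
B=\frac{2^{(3-p)/2}\sqrt\pi}{\Gamma(p/2)}\prod_{j>p}\frac{\mu_j}{\sqrt{1-\mu_j}} .
\]
Consequently
\begin{equation}\label{bN}
\kappa_Nb_N=(H-1)\log(\gamma\log N)-\beta\log\big[(H-1)\log\log N\big]
+\log B+o(1).
\end{equation}
For independent particles, the case $p=H$, $\gamma=2$ is the law of
Ref.~\cite{Pen98}, and the case $H=2$, $p=1$ agrees with Theorem~6 of
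Ref.~\cite{HR05}.

As a comparison, consider independent Gaussian surrogates of covariance $\Sigma$.
They have $\kappa_N\sim(2\ell/\lambda_1)^{1/2}$, so $L\to0$ and $n\to1$. The
market (\ref{ex}) has the same covariance between horizons, and
$\kappa=[(H+1)/\lambda_1]^{1/2}$. Its $L$ and $n$ both diverge, and
\begin{equation}\label{surr}
L_{\rm market}/L_{\rm surrogate}\sim\sqrt{2\log N/(H+1)}
\end{equation}
in probability. This remains true when all assets are independent. A linear
potential, a longer staircase and a larger number of jumps thus arise together
with no interaction at all. Switching on the correlations $\rho_{ij}$, or
replacing the market by the liquid with the same $V$, leaves the limit law
unchanged.

To see what does change the law, we let the members of a sector share their large
moves, which violates (\ref{tail}). Take $V$ linear and $N/m$ independent sectors
of fixed size $m$. Each has a center of density $e^{-V}$, and members at bounded
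offsets $\zeta_1,\dots,\zeta_m$ from it. The set of offsets is independent of the
center and has the same law in all sectors. {\em Then (\ref{main}) holds with
$\Lambda$ replaced by}
\begin{equation}\label{bound}
\Lambda_*(\delta)=\int_{\cS}\frac{\vartheta(\nabla V)\,\dd A}{k\,M(k,\delta)},
\qquad
\vartheta(\vec k)=\frac{\av{\min_ie^{\vec k\cdot\zeta_i}}}
{\av{\max_ie^{\vec k\cdot\zeta_i}}}\le1 ,
\end{equation}
{\em and at $\delta=b_N+O(1)$, with probability tending to one, each detached
cluster is one whole sector.}

For the proof, note that the centers satisfy ({\em i})--({\em iii}) and carry the
offsets as independent marks. For large $\delta$ each sector is connected, so
(\ref{sand}) holds with sectors in place of particles. Sectors centered at
$\vec x$ and $\vec x+\vec z$, with offsets $\zeta$ and $\zeta'$, are linked when
$\vec z$ lies in the union of the balls of radius $\delta$ around the points
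$\zeta_i-\zeta'_j$. By (\ref{local}) we need the integral of
$e^{-\vec k\cdot\vec z}$ over this union, with $\vec k=\nabla V(\vec x^*)$.

We integrate along $\vec k$ first. Transverse distances
$|\vec z_\perp|>\delta^{2/3}$ contribute a fraction at most
$\delta^Ce^{-c\delta^{1/3}}$. For smaller ones, the ball around a bounded point
$\vec b$ begins at $b_\parallel-(\delta^2-|\vec z_\perp|^2)^{1/2}+O(\delta^{-1/3})$.
The integral is therefore $1+o(1)$ times that over the ball with the smallest
$b_\parallel$, which is $M^*\max_{i,j}e^{\vec k\cdot(\zeta'_j-\zeta_i)}$.
Averaging over $\zeta'$, we find that (\ref{eps}) becomes
$(1+o(1))\,t\,\nu(\vec x)M^*$, with
\[
t=\av{\max\nolimits_je^{\vec k\cdot\zeta'_j}}\big/\min\nolimits_ie^{\vec k\cdot\zeta_i}.
\]
This $t$ is bounded above and below, and $\av{1/t}=\vartheta$. Since (\ref{J}) was
derived ray by ray, it now gives $\av{K_\pm}\sim\Lambda_*$. The estimates
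(\ref{pairs}) and (\ref{G}) carry over with $d_{\vec x}$ the distance to the
nearest other sector, because the offsets add only $O(1)$ to the range of
dependence. This proves (\ref{bound}).

The factor $\vartheta$ is reminiscent of the extremal index of dependent sequences
\cite{Lea83}. If every member is instead given its own independent center, all
single asset distributions are preserved and we recover a sector market, governed
by $\Lambda\ge\Lambda_*$. Binding the assets together thus {\em shortens} the
staircase. Its distinctive trace is the presence of several assets in one of the
last detached clusters, which ({\em b}) excludes for the other markets.

To conclude, we have obtained the limit law of the upper clustering staircase for
three kinds of interacting market, and shown that its scale is the inverse slope
of the pair potential. The results are asymptotic and the convergence is
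logarithmic, so we claim no quantitative fit to the 67 stocks whose clusters were
studied in Ref.~\cite{CPR01}. Power law tails, and groups of assets separated by
distances growing with $N$, are not covered. Nor do we question that real assets
are correlated. What the results show is that a linear $u(r)$, and an excess of
$L$ and $n$ over Gaussian surrogates, can be produced entirely by the single asset
tail. A test for interactions should use surrogates that preserve this tail, and
should look at the composition of the last clusters as well as at their distances.

\end{document}
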